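\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\DT}{\mathrm{DT}}

\title{On the Flip Connectivity and Enumeration of\\ Higher-Order Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of $n$ points in the plane has order $k$ if none of its circumcircles encloses more than $k$ of the points. For $k\ge3$, the order-$k$ triangulations need not be connected by flips. They were known to be connected through triangulations of order $2k-2$, and to be efficiently enumerable, when $k\le5$ or when the points are in convex position.

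We establish both conclusions for all $k$ and all point sets in general position. We show that Lawson's algorithm, started from an order-$k$ triangulation, never creates a triangle of order above $2k-2$, however its flips are chosen. This bound is optimal, even among arbitrary flip sequences. We then prove that, for every fixed $k$, the order-$k$ triangulations can be listed with polynomial delay, where the degree of the polynomial does not depend on $k$.
\end{abstract}

\section{Introduction}

The Delaunay triangulation of a generic point set is well shaped, but it is unique, and so it leaves no room to accommodate further criteria, such as the drainage properties of a terrain model. For this reason Gudmundsson, Hammar and van Kreveld~\cite{GHK} introduced \emph{order-$k$} Delaunay triangulations, in which each circumcircle may enclose up to $k$ points. To make use of this class, one would like to be able to move within it, and to list its members.

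For unrestricted triangulations, edge flips serve both purposes. Lawson's algorithm~\cite{Lawson} flips any triangulation into the Delaunay triangulation, and reverse search~\cite{AF} turns this fact into an enumeration algorithm. Discarding the triangulations of high order from such a list is, however, very wasteful. Mitsche, Saumell and Silveira~\cite{MSS} show that some point sets have exponentially many triangulations of order one, while others have a single order-$k$ triangulation even for large $k$.

Abe and Okamoto~\cite{AO} considered the problem of enumerating the order-$k$ triangulations directly. Reverse search applies when $k\le2$, since the class is then connected by flips. For $k\ge3$ it may be disconnected.

The closest work to ours is that of Arseneva, Bose, Cano and Silveira~\cite{ABCS}, who allow flip sequences to leave the class temporarily. They show that one can pass from an order-$k$ triangulation to some other one in at most $k-1$ flips, through triangulations of order at most $2k-2$, and they deduce an $O(kn)$ bound on flip distances and an efficient enumeration algorithm. Their results require that the points be in convex position, or that $k\le5$. To our knowledge, both connectivity and enumeration have remained open for general point sets and $k\ge6$.

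In this paper we settle these two problems. We prove that order $2k-2$ always suffices to connect the order-$k$ triangulations, and that no care is needed in selecting the flips (theorem~\ref{th:flips}). We also give an enumeration algorithm with polynomial delay for every fixed $k$ (theorem~\ref{th:enum}). Neither proof relies on returning to order $k$ within $k-1$ flips, and we do not decide whether this finer statement of~\cite{ABCS} holds in general.

\section{Higher-order Delaunay triangulations}\label{sec:setup}

Let $P$ be a set of $n\ge3$ \emph{sites} in the plane, with no three collinear and no four cocircular, and let $k\ge1$ be an integer. Unless otherwise specified, segments and triangles have their vertices in $P$. Two distinct segments \emph{cross} if their relative interiors meet, and two triangles \emph{overlap} if their interiors meet. A triangle is \emph{empty} if it contains no site other than its vertices. By general position, a triangulation of $P$ is the same as a set of non-overlapping empty triangles that covers the convex hull of $P$.

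We write $B(t)$ for the open circumscribed disk of a triangle $t$, and call $\ord(t)=|P\cap B(t)|$ its \emph{order}. A triangulation \emph{has order $k$} if all its triangles have order at most $k$. The only triangulation of order zero is the Delaunay triangulation $\DT$.

\begin{table}[htbp]
\caption{Notation}
\centering
\begin{tabular}{r p{10.5cm}}
\toprule
$B(t)$, $\ord(t)$ & Open circumscribed disk of $t$, and number of sites in it.\\
$xy\prec uv$ & The segment $xy$ crosses $uv$ and lies below it.\\
$N^+(e)$, $N^-(e)$ & Endpoints, on either side of $e$, of the segments below $e$.\\
$T[D]$ & Subgraph of the triangulation $T$ induced by the sites in a closed disk $D$.\\
$C(e)$ & Delaunay triangles whose interior meets $e$ (section~\ref{sec:cavities}).\\
$\nu$ & Size of a maximal family of disjoint sets $C(e)$ (section~\ref{sec:cavities}).\\
$\mathcal N$ & Number of order-$k$ triangulations of $P$.\\
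\bottomrule
\end{tabular}
\end{table}

\subsection{Crossing segments}

The power of a point $p$ with respect to a disk of center $o$ and radius $r$ is $\pow(p)=\|p-o\|^2-r^2$. Suppose that $xy$ and $uv$ cross at $\lambda x+(1-\lambda)y=\mu u+(1-\mu)v$, with $0<\lambda,\mu<1$. Since any two power functions differ by an affine function, the quantity
\begin{equation}\label{eq:gap}
\mu\pow(u)+(1-\mu)\pow(v)-\lambda\pow(x)-(1-\lambda)\pow(y)
\end{equation}
does not depend on the disk. It is non-zero because the four sites are not cocircular. If it is positive, we say that $xy$ is \emph{below} $uv$, and write $xy\prec uv$. This is the vertical order of the two segments when the sites are lifted to the paraboloid. The next lemma follows by reading off signs in~\eqref{eq:gap}.

\begin{lemma}\label{lem:below}
Let $xy$ cross $uv$.
\begin{enumerate}
\item[(a)] If a closed disk contains $x$ and $y$, and has neither $u$ nor $v$ in its interior, then $xy\prec uv$. In particular, a Delaunay edge is below every segment that crosses it.
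\item[(b)] If $xy\prec uv$, then $y\in B(uvx)$, and $v$ is outside the closure of $B(xyu)$.
\end{enumerate}
\end{lemma}

Recall also that the disks whose boundaries pass through $u$ and $v$ are nested on each side of the line $uv$. As the angle $\angle usv$ increases, $B(uvs)$ shrinks on the side of $s$ and grows on the other side. Sorting the sites on one side by this angle gives the following.

\begin{lemma}\label{lem:pencil}
On each side of a segment $uv$ there are at most $j+1$ sites $s$ with $\ord(uvs)\le j$.
\end{lemma}

\subsection{Shallow edges}

\begin{definition}
Given a segment $e$, label the two sides of its supporting line positive and negative. Let $N^+(e)$ and $N^-(e)$ be the sets of sites, on the respective sides, that are endpoints of segments below $e$. We call $e$ \emph{shallow} if $|N^+(e)|\le k$ and $|N^-(e)|\le k$.
\end{definition}

By the next two lemmas, the shallow segments are exactly those that occur in some order-$k$ triangulation. They are the \emph{useful} edges of~\cite{GHK}, and both lemmas are essentially due to that paper. Proofs in our notation are in Appendix A.

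\begin{lemma}\label{lem:shallow}
Every edge of an order-$k$ triangulation is shallow.
\end{lemma}

\begin{lemma}\label{lem:complete}
Every shallow segment $e$ is an edge of an order-$k$ triangulation $T_e$ that contains all the Delaunay triangles whose interiors do not meet $e$. It can be computed in polynomial time.
\end{lemma}

\section{Summary of results}\label{sec:summary}

If $abc$ and $abd$ are triangles of a triangulation and $cd$ crosses $ab$, the replacement of $ab$ by $cd$ is a \emph{flip}. It is a \emph{Lawson flip} if $cd\prec ab$. Every triangulation other than $\DT$ admits a Lawson flip, and every maximal sequence of them ends at $\DT$~\cite{Lawson,CDS}.

\begin{theorem}\label{th:flips}
In any sequence of Lawson flips that starts from an order-$k$ triangulation, every triangle created has order at most $2k-2$. The sequence has at most $17kn$ flips.
\end{theorem}

Joining two such sequences at $\DT$, we obtain:

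\begin{corollary}
For $k\ge2$, any two order-$k$ triangulations of $P$ are connected by at most $34kn$ flips, through triangulations of order $2k-2$.
\end{corollary}

The order cannot be reduced by allowing other flips, as the example in Appendix B shows.

\begin{proposition}\label{prop:sharp}
For every $k\ge2$ there is an order-$k$ triangulation of $2k+2$ sites such that every sequence of flips from it to $\DT$ creates a triangle of order $2k-2$.
\end{proposition}

\begin{remark}
The value $2k-2$ also appears in the work of Gudmundsson, Haverkort and van Kreveld~\cite{GHaK}, as the worst-case order needed to complete a set of useful edges to a triangulation. That result concerns a single completion, whereas theorem~\ref{th:flips} controls all the triangulations along a flip sequence.
\end{remark}

The \emph{delay} of an enumeration algorithm is the longest time that it spends before its first output, between two outputs, or after its last one.

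\begin{theorem}\label{th:enum}
The $\mathcal N$ order-$k$ triangulations of $P$ can be listed, each exactly once, with delay
\[
2^{O(k^6\log^2(2k))}\,n^{O(1)}.
\]
The algorithm uses $2^{O(k^3\log(2k)\sqrt{\log\mathcal N})}\,n^{O(1)}$ space, and $\mathcal N$ itself can be computed in this amount of time. All implied constants are absolute.
\end{theorem}

\begin{remark}
The delay is polynomial for every fixed $k$, and remains so for $k=O((\log n)^{1/7})$. The space bound is not polynomial in $n$, but for fixed $k$ it is $\mathcal N^{o(1)}n^{O(1)}$.
\end{remark}

The difficulty in theorem~\ref{th:flips} is that a single flip can nearly double the order of a triangulation, so that the order itself is a poor invariant. In section~\ref{sec:flips} we follow a topological property instead: the connectivity of the part of the triangulation inside a disk. This part is connected at the start for every disk with more than $2k$ sites, and Lawson flips never disconnect it. On the other hand, each new triangle exhibits a disk that was disconnected just before the flip.

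Theorem~\ref{th:enum}, proved in section~\ref{sec:enum}, does not use flips. We find a maximal family of $\nu$ independent local modifications of $\DT$, which yields $2^\nu$ order-$k$ triangulations at once. By maximality, all order-$k$ triangulations agree with $\DT$ outside $O(k^4\nu)$ triangles. Planar separators then give a description of all of them in time exponential only in $\sqrt\nu$, and this description can be computed while the first $2^\nu$ triangulations are being reported.

\section{Connectivity under flips}\label{sec:flips}

For a triangulation $T$ and a closed disk $D$, let $T[D]$ be the graph formed by the sites in $D$ and the edges of $T$ between them. It is well known that $\DT[D]$ is always connected. In the lifted picture, this is a form of Banchoff's two-piece property~\cite{Banchoff}. We show how much of it is retained at order $k$.

\subsection{Disks cut by an edge}

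\begin{definition}
A segment $e$ \emph{cuts} a closed disk $D$ if both its endpoints are outside $D$, and it crosses a segment that joins two sites of $D$.
\end{definition}

\begin{lemma}\label{lem:cut}
A disk that is cut by a shallow segment contains at most $2k$ sites.
\end{lemma}
\begin{proof}
Let $e$ cut $D$. Since $e$ meets $D$ and has its endpoints outside it, $e$ contains the entire intersection of its supporting line with $D$. There are sites of $D$ on both sides of this line, and none on it. Any segment between two sites of $D$ on opposite sides therefore crosses $e$, and is below $e$ by lemma~\ref{lem:below}(a). Hence $P\cap D\subseteq N^+(e)\cup N^-(e)$.
\end{proof}

\begin{lemma}\label{lem:disconnected}
The graph $T[D]$ has more than one component if and only if an edge of $T$ cuts $D$.
\end{lemma}
\begin{proof}
If an edge $e$ cuts $D$, it divides $D$ into two parts that both contain sites. A path of $T[D]$ between the two parts would lie in $D$, by convexity, and would cross $e$. This is impossible in a triangulation.

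Conversely, let $x$ and $y$ belong to different components of $T[D]$. The segment $xy$ is not an edge of $T$, so it crosses edges $e_1,\dots,e_r$ of $T$, in this order, with $r\ge1$. Any two consecutive members of the sequence $x,e_1,\dots,e_r,y$ belong to a common triangle. If each $e_i$ had an endpoint $z_i\in D$, consecutive members of $x,z_1,\dots,z_r,y$ would be equal or adjacent, and $x$ would be connected to $y$ in $T[D]$. Some $e_i$ thus has both endpoints outside $D$, and cuts it.
\end{proof}

\begin{lemma}\label{lem:witness}
If $xy\prec uv$, then $uv$ cuts a closed disk that contains exactly $\ord(xyu)+2$ sites.
\end{lemma}
\begin{proof}
The only sites on the boundary of $B(xyu)$ are $x,y,u$, and $v$ is strictly outside it by lemma~\ref{lem:below}(b). Move the circle slightly, keeping $x$ and $y$ on it, so that $u$ falls outside and no other site changes side. The sites in the resulting closed disk are $x$, $y$, and those of $B(xyu)$. It contains neither $u$ nor $v$, and $uv$ crosses $xy$.
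\end{proof}

\subsection{Lawson flips}

\begin{lemma}\label{lem:monotone}
Let $T'$ be obtained from $T$ by a Lawson flip. If $T[D]$ is connected, then so is $T'[D]$.
\end{lemma}
\begin{proof}
Let the flip replace $ab$ by $cd$. The graph $T[D]$ loses an edge only if $a,b\in D$. In that case one of $c,d$ is also in $D$, since otherwise lemma~\ref{lem:below}(a) would give $ab\prec cd$. This site is adjacent to both $a$ and $b$ in $T'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:flips}]
Let $T_0,T_1,\dots$ be the sequence of triangulations, where $T_0$ has order $k$.

\medskip\noindent{\bf [Order of the new triangles].}
Suppose that the flip from $T_i$ to $T_{i+1}$ replaces $ab$ by $cd$. By symmetry, it is enough to consider the new triangle $acd$. Since $cd\prec ab$, lemma~\ref{lem:witness} gives a disk $D$ with $\ord(acd)+2$ sites that is cut by $ab$. By lemma~\ref{lem:disconnected}, $T_i[D]$ is disconnected. By lemma~\ref{lem:monotone}, so is $T_0[D]$, and therefore some edge of $T_0$ cuts $D$. This edge is shallow (lemma~\ref{lem:shallow}), and lemma~\ref{lem:cut} gives
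\[
\ord(acd)+2\le2k.
\]

\noindent{\bf [Number of flips].}
A Lawson flip lowers the piecewise-linear surface obtained by lifting the triangulation to the paraboloid, and leaves it strictly below the interior of the removed edge. No segment is therefore created twice. By the first part, each segment created has its endpoints on a circle that encloses at most $2k-2$ sites. We bound the number $m$ of such segments by the sampling argument of Clarkson and Shor~\cite{CS}.

For each such segment fix one such circle, perturbed so as to pass through no third site. Retain each site independently with probability $p=1/(2k-1)$. The segment is a Delaunay edge of the sample whenever its endpoints are retained and the enclosed sites are not. Since the sample has at most $3pn$ Delaunay edges in expectation,
\[
mp^2(1-p)^{2k-2}\le3pn.
\]
We have $(1-p)^{2k-2}\ge\exp(-1)$, where the left side is $1$ if $k=1$. It follows that $m\le3\exp(1)(2k-1)n<17kn$.
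\end{proof}

\section{Enumeration}\label{sec:enum}

We may assume that $k\le n$. A \emph{candidate} is a shallow segment that is not a Delaunay edge. The candidates can be found in polynomial time directly from the definition. If there are none, then $\DT$ is the only order-$k$ triangulation, by lemma~\ref{lem:shallow}. We assume from now on that there is at least one.

\subsection{Cavities and basic triangulations}\label{sec:cavities}

The \emph{cavity} $C(e)$ of a candidate $e$ is the set of Delaunay triangles whose interiors meet $e$. We first check that cavities are small, and that no triangle belongs to many of them. Bounds of this kind go back to~\cite{GHK}, and crude ones suffice here.

\begin{lemma}\label{lem:local}
Every cavity has at most $4k$ triangles. The interior of a Delaunay triangle is met by fewer than $12k^2$ candidates, and these have fewer than $12k$ endpoints in total.
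\end{lemma}
\begin{proof}
The Delaunay edges that cross a candidate $e$ are below it, so they form a plane bipartite graph between $N^+(e)$ and $N^-(e)$. This graph has at most $2k$ vertices, and hence fewer than $4k$ edges. The number of triangles in $C(e)$ exceeds the number of these edges by one.

Now let a candidate $uv$ cross a Delaunay edge $xy$. Since $xy\prec uv$, lemmas~\ref{lem:witness} and~\ref{lem:cut} give $\ord(xyu)\le2k-2$, and likewise $\ord(xyv)\le2k-2$. By lemma~\ref{lem:pencil}, there are at most $2k-1$ possible endpoints on each side of $xy$. The second claim follows, because a candidate that meets the interior of a Delaunay triangle crosses one of its three sides.
\end{proof}

Choose greedily a maximal family of candidates $e_1,\dots,e_\nu$ whose cavities are pairwise disjoint as sets of triangles. For $I\subseteq\{1,\dots,\nu\}$, let $T_I$ be obtained from $\DT$ by replacing, for each $i\in I$, the triangles of $C(e_i)$ with the triangles of $T_{e_i}$ that cover the same region (lemma~\ref{lem:complete}). We call the triangulations $T_I$ \emph{basic}.

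\begin{lemma}\label{lem:basic}
The basic triangulations are $2^\nu$ distinct triangulations of order $k$. They can be listed with polynomial delay, and recognized in polynomial time.
\end{lemma}
\begin{proof}
The regions replaced have disjoint interiors, so $T_I$ is a triangulation. The order of a triangle depends only on the triangle and on $P$, so $T_I$ has order $k$. Moreover, $e_i$ is an edge of $T_I$ if and only if $i\in I$. To list the basic triangulations, run through the subsets $I$. To recognize one, read off $I$ from the edges $e_i$ that it contains, and compare it with $T_I$.
\end{proof}

Call a Delaunay triangle \emph{active} if it belongs to the cavity of some candidate, not necessarily one of $e_1,\dots,e_\nu$.

\begin{lemma}\label{lem:active}
There are at most $192k^4\nu$ active triangles.
\end{lemma}
\begin{proof}
By maximality, every candidate meets the interior of one of the at most $4k\nu$ triangles in $C(e_1)\cup\dots\cup C(e_\nu)$. By lemma~\ref{lem:local} there are at most $48k^3\nu$ candidates, each with at most $4k$ triangles in its cavity.
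\end{proof}

\subsection{A planar system of constraints}

Call a triangle \emph{admissible} if it is empty, has order at most $k$, and has three shallow sides. By lemma~\ref{lem:shallow}, the order-$k$ triangulations are exactly the triangulations by admissible triangles. For a Delaunay triangle $\Delta$, let $\mathcal A(\Delta)$ be the set of admissible triangles that overlap $\Delta$.

\begin{lemma}\label{lem:side}
Every $t\in\mathcal A(\Delta)$ other than $\Delta$ has a side that meets the interior of $\Delta$. This side is a candidate, and in particular $\Delta$ is active.
\end{lemma}
\begin{proof}
If no side of $t$ meets the interior of $\Delta$, then $\Delta\subseteq t$, and so $\Delta=t$ because $t$ is empty. A side that does meet the interior of $\Delta$ is shallow, and cannot be a Delaunay edge.
\end{proof}

Let $H$ be the graph on the active triangles in which two are adjacent if they share a side. It is a subgraph of the dual of $\DT$, and is therefore planar.

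\begin{definition}
A \emph{state} of an active triangle $\Delta$ is a set $\sigma\subseteq\mathcal A(\Delta)$ of non-overlapping triangles that covers $\Delta$. An assignment of a state $\sigma_\Delta$ to each active triangle is \emph{consistent} if, for every edge $\Delta\Delta'$ of $H$,
\begin{equation}\label{eq:consistent}
\sigma_\Delta\cap\mathcal A(\Delta')=\sigma_{\Delta'}\cap\mathcal A(\Delta).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:states}
An active triangle has $2^{O(k\log(2k))}$ states, and they can be listed in $2^{O(k\log(2k))}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:pencil}, a segment is a side of at most $2(k+1)$ admissible triangles. Lemmas~\ref{lem:local} and~\ref{lem:side} then give $|\mathcal A(\Delta)|=O(k^3)$.

In a state other than $\{\Delta\}$, every triangle has a side that meets the interior of $\Delta$. These sides do not cross one another, and have fewer than $12k$ endpoints. By planarity there are fewer than $36k$ of them, and each belongs to at most two triangles of the state. A state thus has fewer than $72k$ triangles. It suffices to examine all subsets of $\mathcal A(\Delta)$ up to this size, testing that their triangles do not overlap, and that the areas they cover in $\Delta$ add up to the area of $\Delta$.
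\end{proof}

\begin{lemma}\label{lem:bijection}
The map $T\mapsto(T\cap\mathcal A(\Delta))_{\Delta}$ is a bijection from the order-$k$ triangulations to the consistent assignments. Its inverse takes an assignment to the union of its states together with the inactive Delaunay triangles.
\end{lemma}
\begin{proof}
If $T$ has order $k$, then the sets $T\cap\mathcal A(\Delta)$ are states and satisfy~\eqref{eq:consistent}. By lemma~\ref{lem:side}, $T$ contains every inactive Delaunay triangle. Hence $T$ is recovered as described, and the map is injective.

Conversely, let $(\sigma_\Delta)$ be consistent, and let $T$ be the set of triangles described in the statement. Consider a triangle $t$ of one of the states. If $t$ is a Delaunay triangle, then it is active and overlaps no other Delaunay triangle. Otherwise, all the Delaunay triangles that it overlaps are active, by lemma~\ref{lem:side}. They induce a connected subgraph of $H$. Indeed, the interior of $t$ is convex and contains no site, so a generic straight path inside it from one of these triangles to another passes only through their interiors and common sides. By~\eqref{eq:consistent}, $t$ belongs to the states of all of them.

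It follows that the triangles of $T$ that overlap an active triangle $\Delta$ are exactly those of $\sigma_\Delta$, while an inactive triangle is overlapped only by itself. Therefore $T$ covers every Delaunay triangle without overlaps. It is a triangulation by admissible triangles, and its image is $(\sigma_\Delta)$.
\end{proof}

The consistent assignments can now be described by standard dynamic programming.

\begin{lemma}\label{lem:dp}
There is an absolute constant $c$ such that the following holds with $\beta=ck^3\log_2(2k)$. After a preprocessing stage of at most $2^{\beta\sqrt\nu}n^c$ steps, the number $\mathcal N$ is known, and the order-$k$ triangulations can be listed without repetition, with delay $n^{O(1)}$ and polynomial additional space.
\end{lemma}
\begin{proof}
By recursive application of the planar separator theorem~\cite{LT}, a planar graph on $h$ vertices has a tree decomposition with bags of size $O(\sqrt h)$, which can be found in polynomial time. That is, there is a rooted tree of vertex sets (the bags) such that every edge is contained in a bag, and the bags that contain any given vertex form a non-empty subtree. By lemma~\ref{lem:active}, the bags for $H$ have size $O(k^2\sqrt\nu)$.

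For each bag, build a table whose rows are the assignments of states to its members that satisfy~\eqref{eq:consistent} on the edges inside the bag. By lemma~\ref{lem:states}, each table has $2^{O(k^3\log(2k)\sqrt\nu)}$ rows. A consistent assignment is the same as a choice of one row from each table, such that the rows of a parent and a child agree on their common members.

We proceed from the leaves to the root, as in Yannakakis's algorithm~\cite{Yannakakis}. For each row of a bag and each child of the bag, store the list of surviving rows of the child that agree with it, and delete the row if one of its lists is empty. The number of extensions of a row to its subtree is the product, over the children, of the sums of the corresponding numbers along these lists. Adding these numbers at the root gives $\mathcal N$, by lemma~\ref{lem:bijection}. The time taken is polynomial in $n$ and in the sizes of the tables.

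To list the assignments, visit the bags in preorder and backtrack over their surviving rows, taking the row of each non-root bag from the list stored with the row of its parent. No such list is empty, so every partial choice extends to a complete one. The delay and the additional space are therefore polynomial in $n$.
\end{proof}

\subsection{Scheduling the output}

It remains to cover the time spent in preprocessing. Holding back known solutions in order to even out the delay is a common device in enumeration (see, for instance,~\cite{CK}). Here the solutions held back are the basic triangulations, which need not be stored.

\begin{proof}[Proof of theorem~\ref{th:enum}]
Compute the candidates, the family $e_1,\dots,e_\nu$, and the triangulations $T_{e_i}$, in polynomial time. Recall that $\nu\ge1$, and let $\delta=\lceil2^{\beta^2/4}n^c\rceil$. Since
\[
\beta\sqrt\nu\le\nu+\beta^2/4,
\]
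the preprocessing stage of lemma~\ref{lem:dp} takes at most $2^\nu\delta$ steps. To \emph{release} a basic triangulation means to output the next one in the listing of lemma~\ref{lem:basic}. The algorithm has three phases.
\begin{enumerate}
\item Run the preprocessing stage, and release one basic triangulation after every $2\delta$ of its steps.
\item Run the listing of lemma~\ref{lem:dp}. Output each non-basic triangulation as soon as it appears. Discard each basic one, but release a basic triangulation for every second one discarded.
\item Release all the basic triangulations that remain.
\end{enumerate}
The first phase makes at most $2^{\nu-1}$ releases, and the second exactly $2^{\nu-1}$, so a basic triangulation is available whenever one is requested. Every non-basic triangulation of order $k$ is output exactly once in the second phase, and every basic one is released exactly once. The delay is at most $\delta\,n^{O(1)}$, which is the stated bound.

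Finally, $2^\nu\le\mathcal N$ by lemma~\ref{lem:basic}. Substituting $\nu\le\log_2\mathcal N$ in lemma~\ref{lem:dp} gives the bounds for space and for counting.
\end{proof}

\section{Conclusion and open problems}

We have shown that the order-$k$ Delaunay triangulations of any point set in general position are connected by $O(kn)$ flips through triangulations of order $2k-2$, for every $k\ge2$, and that this order is optimal. We have also shown that they can be listed with polynomial delay for every fixed $k$.

Theorem~\ref{th:flips} limits how far a flip sequence strays from order $k$, but not for how long. We do not know whether any two order-$k$ triangulations are connected by a sequence that returns to order $k$ at least once every $k-1$ flips, or at intervals bounded by any function of $k$. A related question is whether polynomial delay can be achieved in polynomial space. It also remains open whether the delay can be made polynomial in both $n$ and $k$.

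\section*{Appendix A: shallow edges}

\noindent{\bf Lemma~\ref{lem:shallow}.}
\emph{Every edge of an order-$k$ triangulation is shallow.}

\begin{proof}
Let $e=uv$ be an edge of an order-$k$ triangulation $T$. By symmetry it suffices to bound $N^-(e)$, which we may assume to be non-empty. Let $s$ be the site on the positive side of $e$ that maximizes $\angle usv$, and let $B=B(uvs)$. Then $B$ contains no site on the positive side, and in particular the triangle $uvs$ is empty. By lemma~\ref{lem:below}(b), every site of $N^-(e)$ lies in $B(uvx)$ for some site $x$ on the positive side. Since these disks are nested on the negative side, $N^-(e)\subseteq B$. If $uvs$ is a triangle of $T$, we are done.

Otherwise, walk straight from $s$ to a generic point of $e$, and let $sxy$ be the first triangle of $T$ traversed. The walk meets $xy$ in the interior of $uvs$. The edge $xy$ has no endpoint in that interior, does not contain $s$, and does not cross $e$. It therefore separates $s$ from the relative interior of $e$ within the triangle $uvs$.

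Neither $x$ nor $y$ is in $B$. Indeed, an endpoint in $B$ would be on the negative side of $e$, and then, by the convexity of $B$, the edge $xy$ would cross the chord $e$.

For each $z\in N^-(e)$, the segment $sz$ lies in the closure of $B$ and crosses $e$, so it also crosses $xy$. Lemma~\ref{lem:below}(a) gives $sz\prec xy$, and lemma~\ref{lem:below}(b) gives $z\in B(sxy)$. Hence $|N^-(e)|\le\ord(sxy)\le k$.
\end{proof}

\noindent{\bf Lemma~\ref{lem:complete}.}
\emph{Every shallow segment $e$ is an edge of an order-$k$ triangulation $T_e$ that contains all the Delaunay triangles whose interiors do not meet $e$. It can be computed in polynomial time.}

\begin{proof}
Let $T_e$ be the constrained Delaunay triangulation of $P$ with the single constraint $e$. We use the following standard facts~\cite{LL,CDS}. The triangulation $T_e$ can be computed in polynomial time, has $e$ as an edge, and contains every Delaunay triangle whose interior does not meet $e$. Furthermore, if $t\in T_e$ and $x\in P\cap B(t)$, then $e$ blocks the line of sight to $x$ from every interior point of $t$.

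Let $t\in T_e$ have positive order, and fix an interior point $z$ of $t$ that is not on the supporting line of $e$. The endpoints of $e$ are visible from $z$, so they are not in $B(t)$. On the other hand $e$ meets $B(t)$, since it hides a site of $B(t)$ from $z$. Thus $e$ divides $B(t)$ into two parts, one containing the interior of $t$, and the other containing all the sites of $B(t)$.

Let $w$ be a vertex of $t$ that is not an endpoint of $e$. For every site $x\in B(t)$, the segment $wx$ crosses $e$, and $wx\prec e$ by lemma~\ref{lem:below}(a). The sites of $B(t)$ therefore all belong to the same one of the sets $N^+(e)$, $N^-(e)$, and $\ord(t)\le k$.
\end{proof}

\section*{Appendix B: optimality of the bound $2k-2$}

\noindent{\bf Proposition~\ref{prop:sharp}.}
\emph{For every $k\ge2$ there is an order-$k$ triangulation of $2k+2$ sites such that every sequence of flips from it to $\DT$ creates a triangle of order $2k-2$.}

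\begin{proof}
Let $M=4k$, and consider the sites
\[
a=(-M,0),\qquad b=(M,0),\qquad c_i=(-i,i),\qquad d_i=(-i,-i),\qquad i=1,\dots,k.
\]
All the containments and exclusions derived below are strict, so they persist after a small perturbation into general position.

The convex hull is the quadrilateral $ad_kbc_k$. For $i<j$, the site $c_i$ is interior to the triangle $abc_j$, and $d_i$ is interior to $abd_j$. Hence the triangles $abc_1$, $ac_ic_{i+1}$ and $bc_ic_{i+1}$, for $1\le i<k$, together with their mirror images in the horizontal axis, form a triangulation $T$.

\medskip\noindent{\bf [$T$ has order $k$].}
For $j>1$, the site $c_j$ is strictly outside the circle through $a,b,c_1$, because $c_1$ is interior to $abc_j$. A circle through $c_i$ and $c_{i+1}$ has all the other sites $c_j$ strictly outside it, since they are on the same line. The sites $a$ and $b$ are on opposite sides of this line, and both see $c_ic_{i+1}$ under an acute angle, because the disk with this diameter lies above the horizontal axis. Therefore $b$ is strictly outside the circle through $a,c_i,c_{i+1}$, and vice versa. The circumcircle of an upper triangle can thus enclose only $d_1,\dots,d_k$, and the lower triangles are symmetric.

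\medskip\noindent{\bf [The edge $ab$ must be flipped].}
The circle through $a,c_1,d_1$ has center $(-m,0)$, where $m=(M^2-2)/(2M-2)>2k$. With respect to it,
\[
\pow(b)=4Mm>0,\qquad \pow(c_i)=\pow(d_i)=2(i-1)(i+1-m)<0\quad(2\le i\le k).
\]
Hence $\ord(ac_1d_1)=2k-2$ and $c_1d_1\prec ab$. In particular $ab$ is not a Delaunay edge, and every sequence of flips from $T$ to $\DT$ must flip it. The only empty triangles with side $ab$ are $abc_1$ and $abd_1$, so this flip creates $ac_1d_1$.
\end{proof}

\end{document}
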